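\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\F{\mathbb{F}}
\def\za{\zeta_{\mathcal{A}}}
\def\cA{\mathcal{A}} \def\cW{\mathcal{W}}
\def\kk{\mathbf{k}}
\DeclareMathOperator{\Li}{Li}

\title{\LARGE{Non-vanishing of finite multiple zeta values\\ modulo every prime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Non-zero finite multiple zeta values were recently shown to exist, by a method which gives no information about any one prime.
We prove that for every prime $p$ some finite multiple zeta value of weight at most $\lceil\log_2p\rceil$ is non-zero modulo $p$,
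and that such a value exists in each weight from $3\lceil\log_2p\rceil$ on.
We also prove a sharp criterion: every index with at least $p-1$ subindices has one whose value is non-zero modulo $p$.
As a corollary, we obtain non-zero values of depth at most $r$ and weight at most $r\lceil p^{1/r}\rceil$.
\end{abstract}


\section{Introduction}
\subsection{Finite multiple zeta values}
We study the non-vanishing problem for the finite multiple zeta values of Kaneko and Zagier (\cite{kz}).
An index is a tuple $\kk=(k_1,\ldots,k_r)$ of positive integers with $r\geq1$. Its weight is $k_1+\cdots+k_r$ and its depth is $r$.

\begin{de}
For an index $\kk=(k_1,\ldots,k_r)$ and an integer $N\geq2$, we put
\begin{equation*}
\zeta_N(\kk):=\sum_{N>m_1>\cdots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\end{equation*}
The finite multiple zeta value of $\kk$ is
\begin{equation*}
\za(\kk):=(\zeta_p(\kk)\bmod p)_p\in\cA:=\Bigl(\prod_p\F_p\Bigr)\Big/\Bigl(\bigoplus_p\F_p\Bigr).
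\end{equation*}
\end{de}

Many relations among these values are known, such as the Ohno-type relation (\cite{oyama}).
Results in the opposite direction are very recent.
Matsusaka (\cite{matsusaka}) proved that one of $\za(2,1)$ and $\za(4,1)$ is non-zero, and Bachmann (\cite{bachmann}) proved that $\za(2,1)\neq0$.
By \cite{quarter}, we have $\zeta_p(2,1)\not\equiv0\pmod p$ for more than a quarter of all primes.

Matsusaka's method compares the size of one determinant with its divisibility by many primes, so it allows any given prime to be an exception.
For a given prime $p$, the only published bound we know for the weight of the first non-zero value is about $p/2$.
It comes from Bernoulli numbers (see Seki \cite{seki}). We replace it by a logarithmic bound.

\begin{de}
The word of an index $(k_1,\ldots,k_r)$ is $x^{k_1-1}y\cdots x^{k_r-1}y$.
An index $\kk'$ is a subindex of $\kk$ if the word of $\kk'$ is obtained from the word of $\kk$ by deleting some letters, possibly none.
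The deleted letters need not be adjacent.
\end{de}

\begin{ex}
The index $(2,2)$ has the word $xyxy$. It has seven subindices:
\begin{equation*}
(1),\quad(2),\quad(3),\quad(1,1),\quad(2,1),\quad(1,2),\quad(2,2).
\end{equation*}
\end{ex}

We can now state the result.

\begin{thm}[Main Theorem]\label{main}
Let $p$ be any prime and put $L:=\lceil\log_2p\rceil$.
\begin{enumerate}
\item[\textnormal{(1)}] There is an index $\kk$ of weight at most $L$ with $\zeta_p(\kk)\not\equiv0\pmod p$.
\item[\textnormal{(2)}] For every $k\geq3L$, there is an index $\kk$ of weight exactly $k$ with $\zeta_p(\kk)\not\equiv0\pmod p$.
If $3L\leq k\leq p$, there are at least $2^{k-3L}$ such indices.
\item[\textnormal{(3)}] Every index with at least $p-1$ distinct subindices has a subindex $\kk$ with $\zeta_p(\kk)\not\equiv0\pmod p$.
\end{enumerate}
\end{thm}

\begin{rem}
The number $p-1$ in \textnormal{(3)} is best possible for every $p\geq3$:
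the index $(p-2)$ has $p-2$ subindices, and all their values vanish modulo $p$.

On the other hand, one expects \textnormal{(1)} to hold with a bound independent of $p$. We do not prove this.
Since our bounds grow with $p$, they do not decide whether a given $\za(\kk)$ is zero in $\cA$.
\end{rem}

\begin{rem}
The proof constructs a combination of multiple polylogarithms with a prescribed order of vanishing and controlled denominators.
For the set of all indices of bounded weight, the construction is an iterated Rodrigues formula, of the kind used for Pad\'e approximation by Sorokin \textnormal{(\cite{sorokin})} and Kawashima \textnormal{(\cite{kawashima})}.
The closest earlier work is that of Hirose, Murahara and Saito \textnormal{(\cite{hms})}, who evaluate a determinant of multiple harmonic sums by differentiating multiple polylogarithms.
Part \textnormal{(1)} is an arithmetic application of these ideas.
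To our knowledge, the construction for subindices used in \textnormal{(3)} and the sumset argument used in \textnormal{(2)} are new.
\end{rem}

\subsection{Algebraic setup and Notation}

Let $\cW$ be the set consisting of the empty word $1$ and all words in $x,y$ which end in $y$.
We identify an index with its word, and write $|w|$ for the length of a word $w$. Thus the length is the weight.
For $w=x^{k_1-1}y\cdots x^{k_r-1}y$, the multiple polylogarithm is
\begin{equation*}
\Li_w:=\sum_{m_1>\cdots>m_r>0}\frac{t^{m_1}}{m_1^{k_1}\cdots m_r^{k_r}}\in\Q[[t]].
\end{equation*}
For the empty word we put $\Li_w:=1$. We write $f'$ for $df/dt$, and $[t^n]f$ for the coefficient of $t^n$ in $f$.

We need four standard facts. The first three follow from the definition, and the last is the shuffle product formula (see \cite{ikz}).

\begin{prp}\label{basic}
Let $v,w\in\cW$.
\begin{enumerate}
\item[\textnormal{(1)}] $[t^n]\Li_w\in\Z[1/n!]$ for all $n\geq0$.
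\item[\textnormal{(2)}] $\zeta_N(w)=\sum_{n=1}^{N-1}[t^n]\Li_w$ if $w\neq1$.
\item[\textnormal{(3)}] $\Li_{yw}'=\Li_w/(1-t)$, and $\Li_{xw}'=\Li_w/t$ if $w\neq1$.
\item[\textnormal{(4)}] $\Li_v\Li_w$ is a $\Z$-linear combination of the $\Li_u$ with $u\in\cW$ and $|u|=|v|+|w|$.
\end{enumerate}
\end{prp}

A \emph{pattern} is a word $\pi$ in the three letters $x,y,\bullet$.
Let $S(\pi)$ be the set of words in $\cW$ obtained from $\pi$ by replacing each $\bullet$ by $x$ or $y$ and then deleting some letters.
It always contains $1$. Two cases will be used:\\
{\bf(i)} $S(\bullet^k)$ is the set of all $w\in\cW$ with $|w|\leq k$. It has $2^k$ elements.\\
{\bf(ii)} If $\pi$ is the word of an index, then $S(\pi)\setminus\{1\}$ is the set of its subindices.

For $S=S(\pi)$, we put
\begin{equation*}
S_x:=\{1\}\cup\{w\mid xw\in S\},\qquad S_y:=\{w\mid yw\in S\}.
\end{equation*}
Any word of $\cW$ obtained by deleting letters from a word of $S$ belongs to $S$.
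Hence $S_x$ and $S_y$ are subsets of $S$, and each of $S,S_x,S_y$ is closed under deleting the first letter of a non-empty word.
Sorting the words of $S$ by their first letter gives
\begin{equation}\label{count}
\#S=\#S_x+\#S_y.
\end{equation}


\section{Proof of the main theorem}
\subsection{Preliminaries}
In this subsection we fix an integer $m\geq1$ and put $R:=\Z[1/m!]$.
For a set $S\subset\cW$, let $V(S)$ be the $R$-module spanned by the $\Li_w$ with $w\in S$.
For $f\in\Q[[t]]$, let $Jf:=\int_0^tf\,dt$.

\begin{de}
For $S=S(\pi)$ and $a,b,c\in\Z_{\geq0}$, we define an $R$-submodule of $\Q((t))$ and an integer by
\begin{align*}
M(S;a,b,c)&:=\sum_{i=1}^{a}t^{-i}V(S_x)+\sum_{j=1}^{b}(1-t)^{-j}V(S_y)+\sum_{l=0}^{c-1}t^lV(S),\\
\nu(S;a,b)&:=a(\#S_x-1)+b\,\#S_y.
\end{align*}
\end{de}

\begin{lem}\label{int}
Let $S=S(\pi)$, $1\leq a,b\leq m$ and $0\leq c\leq m$.
If $g\in M(S;a,b,c)$ is a power series, then
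\begin{equation*}
Jg\in M(S;a-1,b-1,c+1).
\end{equation*}
\end{lem}

\begin{proof}
Put $M:=M(S;a-1,b-1,c+1)$ and $D:=\{h'\mid h\in M\}+Rt^{-1}$.
Note that $V(S)\subset M$.
We first show that the three kinds of generators of $M(S;a,b,c)$ lie in $D$.
In each case we use induction on $|w|$, and for $w\neq1$ we write $v$ for the word obtained from $w$ by deleting its first letter.

\medskip\noindent
{\bf(a)} \emph{The generators $t^{-i}\Li_w$ with $w\in S_x$ and $1\leq i\leq a$.}
For $i=1$, the generator is $t^{-1}$ if $w=1$, and is $\Li_{xw}'$ with $xw\in S$ otherwise.
For $i\geq2$, we have $(t^{1-i}-1)\Li_w\in M$ and
\begin{equation*}
\bigl((t^{1-i}-1)\Li_w\bigr)'=(1-i)t^{-i}\Li_w+
\begin{cases}
0&(w=1),\\
(t^{-i}-t^{-1})\Li_v&(w=xv),\\
(t^{-1}+\cdots+t^{1-i})\Li_v&(w=yv).
\end{cases}
\end{equation*}
The last term lies in $D$ by induction, because $v\in S_x$. Since $1-i$ is a unit of $R$, we get $t^{-i}\Li_w\in D$.

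\medskip\noindent
{\bf(b)} \emph{The generators $s^{-j}\Li_w$ with $s:=1-t$, $w\in S_y$ and $1\leq j\leq b$.}
For $j=1$, the generator is $\Li_{yw}'$ with $yw\in S$.
For $j\geq2$, we have $(s^{1-j}-1)\Li_w\in M$ and
\begin{equation*}
\bigl((s^{1-j}-1)\Li_w\bigr)'=(j-1)s^{-j}\Li_w+
\begin{cases}
0&(w=1),\\
(s^{-1}+\cdots+s^{1-j})\Li_v&(w=xv),\\
(s^{-j}-s^{-1})\Li_v&(w=yv).
\end{cases}
\end{equation*}
Here $v\in S_y$ and $j-1$ is a unit of $R$, so we conclude as in (a).

\medskip\noindent
{\bf(c)} \emph{The generators $t^l\Li_w$ with $w\in S$ and $0\leq l\leq c-1$.}
For $w=1$ we use $(t^{l+1})'=(l+1)t^l$. Otherwise we use
\begin{align*}
\bigl(t^{l+1}\Li_{xv}\bigr)'&=(l+1)t^l\Li_{xv}+t^l\Li_v,\\
\bigl((t^{l+1}-1)\Li_{yv}\bigr)'&=(l+1)t^l\Li_{yv}-(1+t+\cdots+t^l)\Li_v.
\end{align*}
The functions differentiated lie in $M$, we have $v\in S$, and $l+1$ is a unit of $R$. Hence $t^l\Li_w\in D$.

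\medskip
We can therefore write $g=h'+\rho t^{-1}$ with $h\in M$ and $\rho\in R$.
Comparing the coefficients of $t^{-1}$ gives $\rho=0$. Thus $h$ is a power series and $Jg=h-h(0)$.
The constant $h(0)$ is an $R$-linear combination of the numbers $[t^i]\Li_w$ with $0\leq i\leq a-1$, so it lies in $R$ by Proposition \ref{basic} (1).
As $R\subset V(S)\subset M$, we obtain $Jg\in M$.
\end{proof}

The next lemma describes the effect of adding one letter to a pattern.

\begin{lem}\label{step}
Let $S=S(\pi)$, let $a,b\ge1$, and suppose that $n:=a+b\leq m$. Let $g$ be a power series.
\begin{enumerate}
\item[\textnormal{(1)}] For $T=S(x\pi)$, we have $\nu(T;a,b)=\nu(S;a,n)$, and
\begin{equation*}
g\in M(S;a,n,0)\ \Longrightarrow\ t^{-a}J^ag\in M(T;a,b,0).
\end{equation*}
\item[\textnormal{(2)}] For $T=S(y\pi)$, we have $\nu(T;a,b)=\nu(S;n,b)+b$, and
\begin{equation*}
g\in M(S;n,b,0)\ \Longrightarrow\ (1-t)^{-b}J^bg\in M(T;a,b,0).
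\end{equation*}
\item[\textnormal{(3)}] For $T=S(\bullet\pi)$, we have $\nu(T;a,b)=\nu(S;n,n)+b$, and
\begin{equation*}
g\in M(S;n,n,0)\ \Longrightarrow\ t^{-a}(1-t)^{-b}J^ng\in M(T;a,b,0).
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
By the definitions, the pair $(T_x,T_y)$ is
\begin{equation*}
(S,S_y),\qquad(S_x,S),\qquad(S,S)
\end{equation*}
in the three cases respectively. The formulas for $\nu$ follow from this and \eqref{count}.

For the implications we use partial fractions: if $i,j\geq0$ and $0\leq l<i+j$, then
\begin{equation}\label{pf}
\frac{t^l}{t^i(1-t)^j}\in\sum_{\alpha=1}^{i}\Z\,t^{-\alpha}+\sum_{\beta=1}^{j}\Z\,(1-t)^{-\beta}.
\end{equation}

(1) Applying Lemma \ref{int} $a$ times, we find
\begin{equation*}
J^ag\in M(S;0,b,a)=\sum_{j=1}^b(1-t)^{-j}V(S_y)+\sum_{l=0}^{a-1}t^lV(S).
\end{equation*}
Multiply by $t^{-a}$. The first sum goes into $M(T;a,b,0)$ by \eqref{pf}, because $S_y=T_y\subset T_x$.
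So does the second, because $S=T_x$.

(2) Applying Lemma \ref{int} $b$ times, we find
\begin{equation*}
J^bg\in M(S;a,0,b)=\sum_{i=1}^at^{-i}V(S_x)+\sum_{l=0}^{b-1}t^lV(S).
\end{equation*}
Multiply by $(1-t)^{-b}$, and use \eqref{pf} together with $S_x=T_x\subset T_y=S$.

(3) Applying Lemma \ref{int} $n$ times, we find $J^ng\in\sum_{l=0}^{n-1}t^lV(S)$.
Multiply by $t^{-a}(1-t)^{-b}$, and use \eqref{pf} together with $T_x=T_y=S$.
\end{proof}

\begin{lem}\label{key}
Let $T$ be the set attached to a pattern. Let $a,b\geq1$ and $e\geq0$ be integers with
\begin{equation*}
e<\nu(T;a,b),\qquad a+e\leq m.
\end{equation*}
Then $M(T;a,b,0)$ contains a power series of the form $t^e+O(t^{e+1})$.
\end{lem}

\begin{proof}
We use induction on the length of the pattern, for all $a,b,e$ at once.
If $T=\{1\}$, then $\nu(T;a,b)=0$ and there is nothing to prove. This covers the empty pattern.
We may thus assume that $y\in T$, so that $1\in T_y$.

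If $e<b$, we take $t^e/(1-t)^{e+1}$, which lies in $M(T;a,b,0)$ by \eqref{pf}.

Suppose that $e\geq b$. Then $n:=a+b\leq a+e\leq m$, so Lemma \ref{step} applies.
Let $S$ be the set attached to the pattern with its first letter removed.
According to that letter, the induction hypothesis gives a series $g$, and Lemma \ref{step} gives a series $f\in M(T;a,b,0)$, as follows:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{letter}&g\text{ lies in}&g\text{ begins with}&f&f\text{ begins with}\\ \hline
x&M(S;a,n,0)&t^e&t^{-a}J^ag&\frac{e!}{(e+a)!}\,t^e\\
y&M(S;n,b,0)&t^{e-b}&(1-t)^{-b}J^bg&\frac{(e-b)!}{e!}\,t^e\\
\bullet&M(S;n,n,0)&t^{e-b}&t^{-a}(1-t)^{-b}J^ng&\frac{(e-b)!}{(e+a)!}\,t^e
\end{array}
\end{equation*}
In each row the first inequality needed for the induction follows from the formula for $\nu$ in Lemma \ref{step}.
The second holds because $a+e=n+(e-b)\leq m$.
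Finally, the leading coefficient of $f$ is a unit of $R$ since $e+a\leq m$, and we divide by it.
\end{proof}

\begin{prp}\label{order}
If $\#S(\pi)>m$, then there are $c_w\in\Z[1/m!]$ such that
\begin{equation*}
\sum_{w\in S(\pi)\setminus\{1\}}c_w\Li_w=t^m+O(t^{m+1}).
\end{equation*}
\end{prp}

\begin{proof}
Put $S=S(\pi)$. By \eqref{count}, we have $\nu(S;1,1)=\#S-1\geq m$.
Lemma \ref{key} with $a=b=1$ and $e=m-1$ gives $g=t^{m-1}+O(t^m)$ in $M(S;1,1,0)$.
By Lemma \ref{int}, the series $mJg=t^m+O(t^{m+1})$ lies in $M(S;0,0,1)=V(S)$.
Its constant term is zero, so the empty word does not occur in it.
\end{proof}

\subsection{Proof of the main theorem}
Parts (1) and (3) of Theorem \ref{main} come from an identity between rational numbers.

\begin{thm}\label{bezout}
Let $N\geq2$, and let $\pi$ be a pattern with $\#S(\pi)\geq N$. Then there are $c_w\in\Z[1/(N-1)!]$ such that
\begin{equation*}
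\sum_{w\in S(\pi)\setminus\{1\}}c_w\,\zeta_N(w)=1.
\end{equation*}
\end{thm}

\begin{proof}
Take $m=N-1$ in Proposition \ref{order}, add the coefficients of $t,\ldots,t^{N-1}$, and use Proposition \ref{basic} (2).
\end{proof}

\begin{ex}
For $N=5$ and $\pi=xyy$, the identity is
\begin{equation*}
96\,\zeta_5(2,1)+96\,\zeta_5(1,1)+288\,\zeta_5(2)-288\,\zeta_5(1)=51+140+410-600=1.
\end{equation*}
\end{ex}

\begin{proof}[Proof of Theorem \ref{main} (1) and (3)]
Take $N=p$ in Theorem \ref{bezout}. The $c_w$ are $p$-integral, so some $\zeta_p(w)$ with $w\in S(\pi)\setminus\{1\}$ is non-zero modulo $p$.
For (1), we choose $\pi=\bullet^L$, so that $\#S(\pi)=2^L\geq p$.
For (3), we choose the word of the given index as $\pi$.
\end{proof}

The identity of Theorem \ref{bezout} mixes different weights. To separate them we use additive number theory.
For a set $A\subset\Z_{\geq0}$ containing $0$, let $\sigma(A):=\inf_{n\geq1}\#(A\cap[1,n])/n$ be its Schnirelmann density.

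\begin{prp}[Mann \cite{mann}]\label{mann}
If $A,B\subset\Z_{\geq0}$ both contain $0$, then
\begin{equation*}
\sigma(A+B)\geq\min\{1,\sigma(A)+\sigma(B)\}.
\end{equation*}
\end{prp}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Proposition \ref{basic} (1), each $\Li_w$ has an image $\ell_w$ in $\F_p[t]/(t^p)$.
For $k\geq1$, let $U_k$ be the $\F_p$-span of the $\ell_w$ with $|w|=k$.
Let $E_k\subset\{1,\ldots,p-1\}$ be the set of orders in $t$ of the non-zero elements of $U_k$.

We define two linear operators on the ideal $(t)$ of $\F_p[t]/(t^p)$ by
\begin{equation*}
I_x(t^n):=\frac{t^n}{n},\qquad I_y(t^n):=\sum_{n<i<p}\frac{t^i}{i}\qquad(1\leq n<p).
\end{equation*}
Then $I_x\ell_w=\ell_{xw}$ and $I_y\ell_w=\ell_{yw}$ for $w\neq1$.
The operator $I_x$ preserves the order, and $I_y$ raises any order less than $p-1$ by exactly one.
Using $I_x$ and Proposition \ref{basic} (4), we get
\begin{equation}\label{sumset}
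E_k\subset E_{k+1},\qquad(E_k+E_{k'})\cap[1,p-1]\subset E_{k+k'}.
\end{equation}

We first claim that
\begin{equation}\label{dim}
\#(E_k\cap[1,n])\geq n+1-2^{k-1}\qquad\text{if }1\leq n<\min\{2^k,p\}.
\end{equation}
The left-hand side is the dimension of the image of $U_k$ modulo $t^{n+1}$.
By Proposition \ref{order} with $\pi=\bullet^k$, the space $U_1+\cdots+U_k$ contains an element of each order $m=1,\ldots,n$.
Its image modulo $t^{n+1}$ therefore has dimension $n$.
The space $U_1+\cdots+U_{k-1}$ is spanned by $2^{k-1}-1$ elements, and \eqref{dim} follows.

Next we show that
\begin{equation}\label{third}
d:=\#(E_L\cap[1,n])\geq\frac{n+1}{3}\qquad\text{for }1\leq n<p.
\end{equation}
Choose $k$ with $2^{k-1}\leq n<2^k$. Then $k\leq L$, so \eqref{sumset} and \eqref{dim} give
\begin{equation*}
d\geq n+1-2^{k-1}.
\end{equation*}
This proves \eqref{third} when $k=1$. When $k\geq2$, we also apply \eqref{dim} with $k-1$ and $2^{k-1}-1$ in place of $k$ and $n$, and obtain $d\geq2^{k-2}$.
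Adding twice this inequality to the previous one gives \eqref{third}.

Put $A:=\{0\}\cup E_L\cup\Z_{\geq p}$. By \eqref{third}, we have $\sigma(A)\geq1/3$.
Two applications of Proposition \ref{mann} give $A+A+A=\Z_{\geq0}$.
Hence every integer in $[1,p-1]$ is a sum of one, two or three elements of $E_L$. By \eqref{sumset}, we conclude that
\begin{equation}\label{full}
E_{3L}=\{1,\ldots,p-1\}.
\end{equation}

Now let $u=u_1\cdots u_j$ be any word in $x,y$, possibly empty, in which $y$ occurs $r\leq p-2$ times.
By \eqref{full}, there is an element $f=\sum_{|w|=3L}c_w\ell_w$ of order $p-1-r$. Then
\begin{equation*}
\sum_{|w|=3L}c_w\ell_{uw}=I_{u_1}\cdots I_{u_j}f=\gamma\,t^{p-1}
\end{equation*}
for some $\gamma\in\F_p^\times$. Adding the coefficients of $t,\ldots,t^{p-1}$, we obtain
\begin{equation*}
\sum_{|w|=3L}c_w\,\zeta_p(uw)\equiv\gamma\pmod p.
\end{equation*}
Thus $\zeta_p(uw)\not\equiv0\pmod p$ for some $w\in\cW$ of length $3L$.

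For any $k\geq3L$, the choice $u=x^{k-3L}$ gives a non-zero value of weight $k$.
If moreover $k\leq p$, then all $2^{k-3L}$ words $u$ of length $k-3L$ are allowed, and they give distinct indices.
\end{proof}

\begin{rem}
Instead of adding the coefficients, we may evaluate the truncated polynomials at any non-zero element $z$ of a field of characteristic $p$.
This proves Theorem \ref{main} with $\zeta_p(\kk)$ replaced by the finite multiple polylogarithm
$\sum_{p>m_1>\cdots>m_r>0}z^{m_1}/(m_1^{k_1}\cdots m_r^{k_r})$.
\end{rem}


\section{Bounded depth}
Part (3) of Theorem \ref{main} allows us to control the shape of the index. For instance, we can bound its depth.

\begin{cor}\label{depth}
For every prime $p$ and every $r\geq1$, there is an index $\kk$ of depth at most $r$ and weight at most $r\lceil p^{1/r}\rceil$ such that $\zeta_p(\kk)\not\equiv0\pmod p$.
\end{cor}

\begin{proof}
Put $a:=\lceil p^{1/r}\rceil$ and consider the index $(a,\ldots,a)$ of depth $r$.
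Every $(k_1,\ldots,k_r)$ with $1\leq k_i\leq a$ is a subindex, so there are at least $a^r\geq p$ subindices.
Each subindex has depth at most $r$ and weight at most $ra$. The assertion follows from Theorem \ref{main} (3).
\end{proof}

In depth two, the values are multiples of Bernoulli numbers. Namely, for $p>i+j+1$ we have (see \cite{hoffman,kz})
\begin{equation}\label{double}
\zeta_p(i,j)\equiv(-1)^i\binom{i+j}{i}\frac{B_{p-i-j}}{i+j}\pmod p.
\end{equation}

\begin{cor}
For every prime $p\geq5$, there is an odd integer $k$ with $3\leq k<2\sqrt p$ such that $B_{p-k}\not\equiv0\pmod p$.
\end{cor}

\begin{proof}
For $p=5$ we take $k=3$. Let $p\geq7$ and put $a:=\lfloor\sqrt p\rfloor$, so that $2a\leq p-2$.
The subindices of $(a,a)$ are the pairs $(i,j)$ with $1\leq i,j\leq a$ and the indices $(i)$ with $1\leq i\leq2a-1$.
Their number is $(a+1)^2-2\geq p-1$.

The values of the subindices of depth one vanish modulo $p$, since $2a-1<p-1$.
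By Theorem \ref{main} (3) and \eqref{double}, there is therefore an integer $k$ with $2\leq k\leq2a$ and $B_{p-k}\not\equiv0\pmod p$.
As $p-k\geq2$ and the Bernoulli numbers of odd index greater than $1$ are zero, $k$ must be odd.
\end{proof}


\end{document}
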